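```latex
\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\tomega}{\widetilde{\omega}}
\numberwithin{equation}{section}

\title[Complete closed G$_2$-structures with negative Ricci curvature]
{Complete closed G$_{\mathbf2}$-structures with negative Ricci curvature}
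\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there exist complete closed G$_2$-structures whose Ricci curvature lies between two negative constants.
We give a one-parameter family of homogeneous examples on $S^2\times\R^5$ and an explicit example on $\R^7$.
Using the latter, we obtain examples on the bundle of anti-self-dual 2-forms of every closed almost complex four-manifold,
and on the product of $\R^4$ with every closed orientable three-manifold.
In particular, every finitely presented group occurs as a fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

A $\G_2$-structure on a 7-manifold $M$ is given by a 3-form $\f$ that is pointwise equivalent to a model form with stabilizer $\G_2$.
It determines a Riemannian metric $g_\f$, and we call it \emph{complete} when $g_\f$ is complete.
The structure is \emph{closed} if $d\f=0$, and \emph{torsion-free} if $\f$ is parallel.
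The metric of a torsion-free structure is Ricci-flat. If $\f$ is only closed, the scalar curvature of $g_\f$ is non-positive,
and it vanishes identically just in the torsion-free case \cite{Bry}.

It is then natural to ask whether the Ricci curvature of a closed $\G_2$-structure can be negative.
For arbitrary Riemannian metrics this is no restriction: by Lohkamp's theorem, every manifold of dimension at least three
carries a complete metric with Ricci curvature between two negative constants \cite{Loh}.
For closed $\G_2$-structures, on the contrary, the known results are obstructions.
Bryant \cite{Bry} and Cleyton and Ivanov \cite{ClIv} proved that a closed Einstein $\G_2$-structure on a compact manifold is torsion-free,
and Fern\'andez, Fino and Manero proved the same for left-invariant structures on solvable Lie groups \cite{FFM}.
The existence problem for negative Ricci curvature was studied by Payne \cite{Pay}, whose work is the closest to ours. He showed that
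\begin{enumerate}[a)]
\item no compact manifold has a closed $\G_2$-structure with negative Ricci curvature;
\item no complete closed $\G_2$-structure has Ricci curvature pinched sufficiently close to a negative constant.
\end{enumerate}

These theorems leave open whether a complete closed $\G_2$-structure can have negative Ricci curvature at all.
As far as we know, no example has been given.
Non-positive Ricci curvature does occur, for instance for the extremally Ricci-pinched structures of \cite{Bry} (see also \cite{Ball,Ken,Lau}),
but there the Ricci tensor has a four-dimensional kernel.

\smallskip

In this paper we answer the question in the affirmative. We show that complete examples exist even when the Ricci curvature is required
to lie between two negative constants, and that they exist on many manifolds.
Thus, compactness cannot be replaced by completeness in a), and the closeness of the pinching cannot be dropped in b).

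Fino, Raffero and Salvatore \cite{FRS}
write a closed $\G_2$-structure on a central extension as $\f=\tomega\W\theta+\rho$, where $\rho$ is a definite 3-form and $\tomega$ is a taming form,
and they study it by means of the data induced on the quotient by the central direction.
A central direction cannot be used for our purpose, since it gives a Killing field of constant length,
along which the Ricci curvature is non-negative by Bochner's formula.
Our 3-forms have a similar decomposition, but we reduce along an abelian normal subgroup $\R^4$ that is not central.

In Sect.~\ref{SectRed}, we describe a class of closed $\G_2$-structures invariant under $\U(2)\ltimes\R^4$ and we compute their Ricci tensor
(see Proposition \ref{PropRic}).
Ans\"atze of this kind are not new. Ours is a contraction of the $\SU(3)$-invariant one of Cleyton and Swann \cite{ClSw},
it belongs to the semi-flat setting of Baraglia \cite{Bar}, and related ones were used to study Laplacian solitons in \cite{Ball,HaNo}.

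In Sect.~\ref{SectEx}, we find in this class a family of homogeneous structures with negative Ricci curvature on $S^2\times\R^5$ (see Theorem \ref{ThmHom}),
and a complete one on $\R^7$ (see Theorem \ref{ThmR7}).

In Sect.~\ref{SectBundles}, we replace $\R^4$ by an almost complex four-manifold $X$.
Our main result, Theorem \ref{ThmMain}, states that the total space of $\Lambda^2_-T^*X$ has a complete exact $\G_2$-structure of bounded curvature with
\[
-2\,g_\f\ \le\ \Ric(g_\f)\ \le\ -10^{-4}\,g_\f ,
\]
whenever $X$ is the interior of a compact manifold.
The use of this bundle and of its tautological form goes back to Bryant and Salamon \cite{BrSa}, who needed $X$ to be self-dual and Einstein.
Here no curvature condition on $X$ is required.
The constants are not optimal, and we do not address Bryant's question on the local existence of closed Einstein $\G_2$-structures that are not Ricci-flat.

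\section{Preliminaries}\label{SectPrel}

\subsection{Definite forms in six and seven dimensions}
We abbreviate $e^i\W e^j\W\cdots$ to $e^{ij\cdots}$.
A 3-form $\f$ on a seven-dimensional vector space is \emph{definite}, and defines a $\G_2$-structure, if in some basis of covectors it reads
\begin{equation}\label{model}
\f=(e^{12}+e^{34}+e^{56})\W e^7+e^{135}-e^{146}-e^{236}-e^{245}.
\end{equation}
Such a basis is orthonormal for $g_\f$. Definite forms make up an open set, on which $g_\f$ depends smoothly on $\f$.
Hence, the curvature of $g_\f$ at a point of a manifold is a continuous function of the 2-jet of $\f$ at that point.

Let $\rho=e^{135}-e^{146}-e^{236}-e^{245}$. A form $\tomega\W e^7+\rho$ is definite as soon as $\tomega$ tames the complex structure determined by $\rho$
(see \cite[Sect.~2.1]{FRS}). We only need diagonal taming forms.
If $f_1,f_2,f_3>0$, rescaling the basis in \eqref{model} shows that
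\begin{equation}\label{scaled}
(f_1^2\,e^{12}+f_2^2\,e^{34}+f_3^2\,e^{56})\W e^7+f_1f_2f_3\,\rho
\end{equation}
is definite, with orthonormal basis $(f_1e^1,f_1e^2,f_2e^3,f_2e^4,f_3e^5,f_3e^6,e^7)$.

\subsection{Metrics invariant under translations}
Let $(B,g_B)$ be a Riemannian manifold, and let $H$ be a smooth map from $B$ to the positive definite symmetric $4\times4$ matrices.
Consider the metric $g=g_B+\sum H_{ij}\,dy^i dy^j$ on $B\times\R^4$.
The following formulas are standard. They are the case of a flat connection in \cite[Sect.~4]{Lott}.

\begin{lemma}\label{LemKK}
The Ricci tensor of $g$ has no mixed components. On the fibres, the Ricci endomorphism is
\[
-\frac{1}{2\sqrt{\det H}}\,\dv_B\left(\sqrt{\det H}\;H^{-1}dH\right),
\]
and on vectors tangent to $B$ the Ricci tensor is
\[
\Ric(g_B)-\frac12\,\nabla^2\log\det H-\frac14\,\tr\left(H^{-1}dH\otimes H^{-1}dH\right).
\]
\end{lemma}

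\section{Closed G$_2$-structures with an abelian normal subgroup of symmetries}\label{SectRed}

On the Euclidean space $\R^4$, consider the 2-forms
\begin{equation}\label{forms}
\begin{gathered}
\sigma_1=dy^{12}+dy^{34},\qquad \sigma_2=dy^{13}-dy^{24},\qquad \sigma_3=dy^{14}+dy^{23},\\
\kappa=dy^{12}-dy^{34}.
\end{gathered}
\end{equation}
The form $\kappa$ is the fundamental form of an orthogonal complex structure $J$,
and the $\sigma_i$ span the anti-self-dual forms for the orientation given by $J$.
The unitary group $\U(2)$ of $(\R^4,J)$ acts on this span through a surjective homomorphism onto $\SO(3)$.

For $n\in S^2\subset\R^3$, let $\sigma_n=\sum n_i\sigma_i$. We regard it as a 2-form on $S^2\times\R^4$, and we put
\[
\rho\coloneqq d\sigma_n,\qquad
\nu\coloneqq-\left(n_1\,dn_2\W dn_3+n_2\,dn_3\W dn_1+n_3\,dn_1\W dn_2\right).
\]
The group $\U(2)\ltimes\R^4$ acts transitively on $S^2\times\R^4$ and preserves $\sigma_n$, $\kappa$, $\nu$ and $\rho$.

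Let $I_n$ be the complex structure on $\R^4$ with fundamental form $\sigma_n$. It commutes with $J$,
so $Q_n\coloneqq-JI_n$ is symmetric. Moreover, $Q_n$ is linear in $n$, and the quaternionic relations give
\begin{equation}\label{Cliff}
\tr\, Q_n=0,\qquad Q_nQ_{n'}+Q_{n'}Q_n=2\,\langle n,n'\rangle\,\Id.
\end{equation}
For $n=(1,0,0)$, we have $Q_n=\mathrm{diag}(1,1,-1,-1)$.

Let $a>0$, $f>0$ and $u$ be smooth functions of a variable $t$ in an open interval $I$. On $I\times S^2\times\R^4$, we define
\begin{equation}\label{ansatz}
\f=\tomega\W dt+af\,\rho,\qquad \tomega=a\cosh u\;\sigma_n+a\sinh u\;\kappa+f^2\,\nu .
\end{equation}

\begin{proposition}\label{PropClosed}
The $3$-form \eqref{ansatz} defines a $\G_2$-structure, with metric
\begin{equation}\label{metric}
g_\f=dt^2+f^2g_{S^2}+\sum H_{ij}\,dy^idy^j,\qquad H=a\,(\cosh u\;\Id+\sinh u\;Q_n),
\end{equation}
where $g_{S^2}$ is the unit round metric. It is closed if and only if
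\begin{equation}\label{closed}
(af)'=a\cosh u.
\end{equation}
\end{proposition}

\begin{proof}
By invariance, it is enough to check the first assertion at $n=(1,0,0)$.
Let $e^i=dy^i$ for $i\le4$, and let $e^5=dn_2$, $e^6=-dn_3$, $e^7=dt$. Then
\[
\rho=e^5\W\sigma_2-e^6\W\sigma_3=e^{135}-e^{146}-e^{236}-e^{245},\qquad \nu=e^{56}.
\]
Thus $\f$ has the form \eqref{scaled} with $f_1^2=a\exp(u)$, $f_2^2=a\exp(-u)$ and $f_3=f$, and \eqref{metric} follows.
Since $\kappa$, $\nu$ and $\rho$ are closed and $d\sigma_n=\rho$, we have
$d\f=\left((af)'-a\cosh u\right)dt\W\rho$.
\end{proof}

From now on, we assume that $\f$ is closed, and we use the functions
\begin{equation}\label{smz}
s\coloneqq\frac{2\cosh u}{f},\qquad m\coloneqq\frac{2\sinh u}{f},\qquad z\coloneqq\frac{a'}{a},\qquad \ell\coloneqq u'+m.
\end{equation}
The condition \eqref{closed} is equivalent to the first of the following identities, and the other two are obtained by differentiating \eqref{smz}:
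\begin{equation}\label{derivs}
\frac{f'}{f}=\frac s2-z,\qquad s'=mu'-\frac{s^2}{2}+sz,\qquad m'=su'-\frac{sm}{2}+mz .
\end{equation}

\begin{proposition}\label{PropRic}
The line spanned by $\partial_t$, the tangent plane to $S^2$ and the $(\pm1)$-eigenspaces of $Q_n$ consist of eigenvectors
of the Ricci endomorphism of $g_\f$. The corresponding eigenvalues are
\[
\begin{split}
R_0&=sz+m\ell-\ell^2-3z^2,\\
R_S&=z'+\tfrac12\,(sz-m\ell),\\
R_\pm&=-\tfrac12\left(z'+sz\pm(\ell'-mz)\right).
\end{split}
\]
In particular, $\Scal(g_\f)=-\ell^2-3z^2$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{LemKK} with $g_B=dt^2+f^2g_{S^2}$. We have $\sqrt{\det H}=a^2$ and
\begin{equation}\label{HdH}
H^{-1}dH=(z\,\Id+u'Q_n)\,dt+\sinh u\,(\cosh u\;\Id-\sinh u\;Q_n)\,dQ_n .
\end{equation}

We begin with the fibres. By \eqref{derivs}, the logarithmic derivative of $a^2f^2$ is $s$.
On the unit sphere, $\dv(dQ_n)=-2Q_n$ because $Q_n$ is linear in $n$, and $\dv(Q_n\,dQ_n)=2\,\Id-2Q_n^2=0$ by \eqref{Cliff}. Therefore,
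\[
a^{-2}\,\dv_B\left(a^2H^{-1}dH\right)=(z'+sz)\,\Id+\left(u''+su'-\tfrac12 sm\right)Q_n .
\]
Since $u''=\ell'-m'$, the last identity in \eqref{derivs} shows that the coefficient of $Q_n$ is $\ell'-mz$. This gives $R_\pm$.

We now consider the base. By \eqref{Cliff} and \eqref{HdH},
\[
\tfrac14\,\tr\left(H^{-1}dH\otimes H^{-1}dH\right)=\left(z^2+(u')^2\right)dt^2+\tfrac14m^2\,f^2g_{S^2}.
\]
Put $p=f'/f=s/2-z$. In the direction of $\partial_t$, the tensors $\Ric(g_B)$ and $\nabla^2\log a$ have eigenvalues $-2(p'+p^2)$ and $z'$.
In the directions tangent to $S^2$, they have eigenvalues $f^{-2}-p'-2p^2$ and $zp$. Their mixed components vanish.
As $f^{-2}=(s^2-m^2)/4$, we get
\[
\begin{split}
R_0&=-2(p'+p^2)-2z'-z^2-(u')^2=-s'-\tfrac12s^2+2sz-3z^2-(u')^2,\\
R_S&=\tfrac14(s^2-m^2)-p'-2p^2-2zp-\tfrac14m^2=z'-\tfrac12s'-\tfrac14s^2+sz-\tfrac12m^2 .
\end{split}
\]
The stated expressions follow by substituting $s'$ from \eqref{derivs} and then $u'=\ell-m$.
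Finally, $\Scal(g_\f)=R_0+2R_S+2R_++2R_-$.
\end{proof}

\begin{remark}\label{RemKappa}
If $u=0$, the form $\kappa$ does not occur in \eqref{ansatz}, and $\f$ is invariant under $\SO(4)\ltimes\R^4$.
In that case $m=\ell=0$, and the Ricci curvature is nowhere negative definite.
Indeed, $R_\pm<0$ and $R_S<0$ give $-sz<z'<-sz/2$, so that $z>0$, and then $R_0<0$ gives $z>s/3$.
These inequalities can hold only where $z$ is decreasing, and they fail for the solutions with constant $z$.
Accordingly, all of our examples have $u\not\equiv0$, which is the reason why an almost complex structure is needed in Sect.~\ref{SectBundles}.
\end{remark}

\section{Examples with negative Ricci curvature}\label{SectEx}

\subsection{Homogeneous examples}
We first consider the case when $u$ and $f$ are constant.

\begin{theorem}\label{ThmHom}
For $u>0$, the $3$-form
\[
\f_u=\left(e^{\frac t2\cosh u}\left(\cosh u\;\sigma_n+\sinh u\;\kappa\right)+4\nu\right)\W dt+2\,e^{\frac t2\cosh u}\,\rho
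\]
defines a homogeneous closed $\G_2$-structure on $\R\times S^2\times\R^4$.
The metrics $g_{\f_u}$ are complete and pairwise non-homothetic, and $g_{\f_u}$ has negative Ricci curvature if and only if $\sinh u>1$.
\end{theorem}

\begin{proof}
This is \eqref{ansatz} with $f=2$ and $a=e^{\frac t2\cosh u}$, so \eqref{closed} holds.
Besides being invariant under $\U(2)\ltimes\R^4$, the form $\f_u$ is preserved by the maps
\[
(t,n,y)\mapsto\left(t+c,\;n,\;e^{-\frac c4\cosh u}\,y\right),\qquad c\in\R .
\]
It is therefore homogeneous, and its metric is complete.
We have $s=\cosh u$, $z=s/2$ and $\ell=m=\sinh u$. By Proposition \ref{PropRic},
\[
R_0=-\tfrac14\cosh^2u,\qquad R_S=\tfrac14\left(1-\sinh^2u\right),\qquad R_\pm=-\tfrac14\,e^{\mp u}\cosh u .
\]
These numbers are all negative precisely when $\sinh u>1$.
Moreover, $R_0$ is the only eigenvalue of odd multiplicity, so the ratio $\Scal/R_0=3+4\tanh^2u$ is a homothety invariant, and it determines $u$.
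\end{proof}

\begin{remark}
The group acting transitively is $(\U(2)\times\R)\ltimes\R^4$, whose Levi factor is $\SU(2)$.
Homogeneous Riemannian metrics of negative Ricci curvature for groups with this Levi factor were first obtained by Will \cite{Will}.
\end{remark}

\subsection{An example on $\R^7$}
We now let the sphere shrink to a point at $t=0$.
We look for a solution with $\ell=1$ that approaches a multiple of one of the structures $\f_u$ as $t\to\infty$.

Fix the constants
\[
\varepsilon=\tfrac1{26},\qquad k=\sqrt{1-\varepsilon},\qquad \eta=\frac{\varepsilon}{k^2}=\tfrac1{25},
\]
and consider the following functions of $t\in\R$:
\begin{equation}\label{vh}
v=k\tanh\frac{t}{3k},\qquad h=\frac{\varepsilon\sinh^2(t/3k)}{1+\varepsilon\sinh^2(t/3k)}=\frac{\eta\,v^2}{1-v^2}.
\end{equation}
Notice that $|v|<k$ and $0\le h<1$. Direct computations show that, for $t\neq0$,
\begin{equation}\label{vhid}
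\frac{v'}{1-v^2}=\frac{1-h}{3},\qquad h'=\frac{2h(1-h)}{3v},\qquad \frac{h}{v^2}=h+\eta .
\end{equation}
We then define
\begin{equation}\label{ufa}
u=\operatorname{artanh}v,\qquad f=\frac{6\sinh u}{2+h},\qquad a=\exp\int_0^t\frac{\zeta}{v}\,dt,
\qquad\text{where}\quad \zeta=\frac{h(10-h)}{6(2+h)} .
\end{equation}
The functions $u$, $f$ and $\zeta/v$ are smooth and odd, the function $a$ is smooth and even, and $a(0)=f'(0)=1$.

\begin{theorem}\label{ThmR7}
Let $\f_0$ be the $3$-form \eqref{ansatz} on $(0,\infty)\times S^2\times\R^4$ given by the functions \eqref{ufa},
and identify $(0,\infty)\times S^2$ with $\R^3\smallsetminus\{0\}$ via $x=tn$.
Then $\f_0$ extends to a complete closed $\G_2$-structure on $\R^3\times\R^4$, and its metric $g_0$ satisfies
\[
-\tfrac95\,g_0\ \le\ \Ric(g_0)\ \le\ -\tfrac1{5200}\,g_0 .
\]
\end{theorem}

\begin{proof}
From \eqref{smz}, \eqref{vhid} and \eqref{ufa}, we obtain
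\[
m=\frac{2+h}{3},\qquad s=\frac mv,\qquad u'=\frac{1-h}{3}=1-m,\qquad \ell=1,\qquad z=\frac\zeta v .
\]
Consequently,
\[
\frac s2-\frac{f'}{f}=\frac1v\left(\frac m2-u'\right)+\frac{h'}{2+h}
=\frac1v\left(\frac h2+\frac{2h(1-h)}{3(2+h)}\right)=z,
\]
and so $\f_0$ is closed.

To extend $\f_0$ across $x=0$, we write it as $d\beta_0$, where
\begin{equation}\label{beta0}
\beta_0=r\,\sigma_n+b\,\kappa+c\,\nu,\qquad r=af,\qquad b=\int_0^ta\sinh u\,dt,\qquad c=\int_0^tf^2\,dt .
\end{equation}
The functions $r/t$, $b$ and $c/t^3$ are smooth and even, so they are smooth functions of $x$. Their values at $0$ are $1$, $0$ and $1/3$.
Moreover, $t\,\sigma_n=\sum x_i\sigma_i$, and $-t^3\nu$ is the contraction of $dx_1\W dx_2\W dx_3$ with the Euler vector field.
Hence, $\beta_0$ is smooth on $\R^3\times\R^4$, and at $x=0$
\[
d\beta_0=\textstyle\sum_i dx_i\W\sigma_i-dx_1\W dx_2\W dx_3 .
\]
This is \eqref{model} with $e^5=dx_2$, $e^6=-dx_3$ and $e^7=dx_1$. Thus, $\f_0$ extends to a closed $\G_2$-structure.
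It descends to $\R^3\times\R^4/\mathbb{Z}^4$, where the 1-Lipschitz function $t$ is proper. Therefore, $g_0$ is complete.

It remains to estimate the Ricci curvature, and by continuity we may assume $t>0$.
Put $q=\zeta/h$ and $w=h+\eta$, and let $\dot\zeta=d\zeta/dh$. Both
\[
q=\frac{10-h}{6(2+h)}\qquad\text{and}\qquad \dot\zeta=\frac{20-4h-h^2}{6(2+h)^2}
\]
are decreasing for $h\in[0,1]$. It follows that
\begin{equation}\label{bounds}
\tfrac12\le q\le\tfrac56,\qquad \tfrac5{18}\le\dot\zeta\le\tfrac56,\qquad \tfrac h2\le\zeta\le\tfrac12,\qquad
qw=\zeta+q\eta\le\zeta+\tfrac1{30}\le\tfrac8{15}.
\end{equation}
We also have $2/3\le m\le1$ and $v'=(1-v^2)(1-m)>0$. By \eqref{vhid},
\begin{equation}\label{zid}
sz=m\,qw,\qquad mz=v\,m\,qw,\qquad z'=w\left(\tfrac23(1-h)\,\dot\zeta-q\,v'\right).
\end{equation}
We now use Proposition \ref{PropRic} with $\ell=1$.

Since $mz>0$, we have $R_-<R_+$. Moreover, $m-(1+v)(1-m)\ge3m-2=h$, and $1-v>1-k>\varepsilon/2=1/52$. Hence,
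\[
\begin{split}
-2R_+=z'+sz-mz&=w\left(\tfrac23(1-h)\,\dot\zeta+q\,(1-v)\big(m-(1+v)(1-m)\big)\right)\\
&\ge\tfrac1{25}\left(\tfrac5{27}(1-h)+\tfrac1{104}\,h\right)\ge\tfrac1{2600}.
\end{split}
\]

Next, $w(1-h)\le(1+\eta)^2/4=169/625$. Using \eqref{bounds} and \eqref{zid}, we get
\[
2R_S=2z'-m(1-qw)\le\tfrac{10}{9}\,w(1-h)-\tfrac23\cdot\tfrac7{15}\le\tfrac{338}{1125}-\tfrac{14}{45}=-\tfrac{4}{375}.
\]

Finally, $m\le\frac23(1+\zeta)$ and $z\ge\zeta$, so that
\[
\begin{split}
R_0=m(1+qw)-1-3z^2&\le\tfrac23(1+\zeta)^2+\tfrac1{30}-1-3\zeta^2\\
&=\tfrac1{30}-\tfrac17-\tfrac73\left(\zeta-\tfrac27\right)^2<-\tfrac1{10}.
\end{split}
\]

This proves the upper bound. As all of the eigenvalues are negative, each of them is larger than the scalar curvature $-1-3z^2$.
The lower bound then follows from $z^2=\zeta\,qw\le4/15$.
\end{proof}

\begin{remark}\label{RemAsym}
As $t\to\infty$, the functions $u$ and $f$ converge, and $\sinh u\to5$.
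Thus $\f_0$ approaches, up to scale, one of the structures of Theorem \ref{ThmHom}.
Taking $\varepsilon=0$ in \eqref{vh} gives instead $h=z=0$ and $m=2/3$, whence $R_\pm=0$ and $R_0=R_S=-1/3$.
This is the Ricci tensor of Bryant's extremally Ricci-pinched example \cite{Bry}.
\end{remark}

\section{Bundles over almost complex four-manifolds}\label{SectBundles}

Let $(X,J,g_X)$ be an almost Hermitian four-manifold, with fundamental form $\kappa^X$ and with the orientation given by $J$.
Let $E=\Lambda^2_-T^*X$ be endowed with the Levi-Civita connection and with the norm for which the forms $\sigma_i$ in \eqref{forms} have unit length.
We denote by $t$ the norm function on $E$.

We say that a local orthonormal coframe $(\theta^1,\ldots,\theta^4)$ is \emph{adapted} if $\kappa^X=\theta^{12}-\theta^{34}$.
Replacing $dy^j$ with $\theta^j$ in \eqref{forms}, we get an orthonormal frame $(\sigma_1^X,\sigma_2^X,\sigma_3^X)$ of $E$, and thus fibre coordinates $x=tn$.
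Let $A$ be the connection matrix in this frame, and let $Dn=dn+An$. The 2-forms
\[
\sigma^X=\textstyle\sum_i n_i\,\sigma_i^X,\qquad
\nu^X=-\left(n_1\,Dn_2\W Dn_3+n_2\,Dn_3\W Dn_1+n_3\,Dn_1\W Dn_2\right)
\]
do not depend on the adapted coframe, because a change of coframe acts on $n$ through $\SO(3)$.
They are thus globally defined away from the zero section. With $r$, $b$, $c$ as in \eqref{beta0}, we put
\begin{equation}\label{betaX}
\beta=r\,\sigma^X+b\,\kappa^X+c\,\nu^X .
\end{equation}
Both $t\,\sigma^X$ and $t^3\nu^X$ are polynomial in $x$ and $Dx$, so $\beta$ is smooth on all of $E$.
For the flat $\R^4$, we have $\beta=\beta_0$.

For $\delta>0$, we call $(X,J,g_X)$ \emph{$\delta$-flat} if every point is the centre of a chart $y$, with image the unit ball of $\R^4$,
on which there is an adapted coframe such that the coefficients of $\theta^j-dy^j$ and of $A$ have $C^3$-norm at most $\delta$.

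\begin{proposition}\label{PropGraft}
There exists $\delta>0$ with the following property. If $(X,J,g_X)$ is complete and $\delta$-flat,
then $\f=d\beta$ is a complete $\G_2$-structure on $E$ with bounded curvature, and
\[
-2\,g_\f\ \le\ \Ric(g_\f)\ \le\ -10^{-4}\,g_\f .
\]
\end{proposition}

\begin{proof}
Let $\delta\le1$. Consider a point $P\in E$, and a chart and a coframe as above that are centred at its projection to $X$.
They identify an open subset of $E$ with one of $\R^3\times\R^4$, on which we can compare $\beta$ with $\beta_0$. We have
\begin{equation}\label{diff}
\beta-\beta_0=r\,(\sigma^X-\sigma_n)+b\,(\kappa^X-\kappa)+c\,(\nu^X-\nu).
\end{equation}
We claim that there are coordinates around $P$ in which
\begin{enumerate}[i)]
\item the 2-jet of $\f_0$ at $P$ belongs to a fixed compact set of 2-jets of definite forms;
\item the 3-jet of $\beta-\beta_0$ at $P$ has norm at most $C\delta$.
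\end{enumerate}
Here the compact set and the constant $C$ do not depend on $X$, $P$ or $\delta$.

Let $t_0=t(P)$. If $t_0\le2$, the claim holds in the coordinates $(x,y)$, since $r/t$, $b$ and $c/t^3$ are smooth functions of $x$.

Assume then that $t_0\ge2$, and let $a_0=a(t_0)\ge1$.
We use the coordinate $t-t_0$, one of finitely many fixed charts on $S^2$, and the rescaled coordinates $Y=\sqrt{a_0}\,y$.
For $t\ge1$, the functions $u$, $f$, $1/f$ and $z$ are smooth functions of $v$ on the compact interval $[v(1),k]$, and $v'=(1-v^2/k^2)/3$.
Hence, they are bounded together with each of their derivatives with respect to $t$.
For $|t-t_0|\le1$, the same is then true for $a/a_0$ and $a_0/a$, uniformly in $t_0$.
Since $\sigma_n$, $\kappa$ and $\rho$ are quadratic in $dy$, writing \eqref{ansatz} in the new coordinates amounts to replacing $y$ with $Y$ and $a$ with $a/a_0$.
This proves i).

To prove ii), we notice that $0\le b'=v\,r'\le r'$, whence $0\le b\le r$.
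We also notice that $c$ grows linearly, while $a$ grows exponentially, as $z$ has a positive limit. Therefore, the functions
\[
r/a_0,\qquad b/a_0,\qquad c/\sqrt{a_0},\qquad c/a_0
\]
and their derivatives up to order three are bounded for $|t-t_0|\le1$, uniformly in $t_0$.
Now, $\sigma^X-\sigma_n$ and $\kappa^X-\kappa$ are combinations of the forms $dy^i\W dy^j$,
while $\nu^X-\nu$ is a combination of the forms $dn_i\W dy^j$ and $dy^i\W dy^j$.
The coefficients are functions of $(n,y)$ whose $C^3$-norm is bounded by a fixed multiple of $\delta$.
Passing from $y$ to $Y$ does not increase this norm, and each $dy^j$ gives a factor $1/\sqrt{a_0}$.
In view of \eqref{diff}, this proves ii).

By the claim, the 2-jet of $\f$ at $P$ lies within a fixed multiple of $\delta$ from that of $\f_0$.
Hence, for $\delta$ small enough, $\f$ is definite.
Moreover, the metric and the curvature tensor of $\f$ at $P$ are as close as we wish to those of $\f_0$, uniformly in $P$, and they are uniformly bounded in the chosen coordinates.
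The bounds on the Ricci curvature follow from Theorem \ref{ThmR7}, since $9/5<2$ and $1/5200>10^{-4}$.

Finally, the eigenvalues $a\exp(\pm u)$ of $H$ are bounded below by a positive constant.
Comparing $g_\f$ with $g_0$ at each point, we see that the function $t$ and the projection $E\to X$ are Lipschitz with respect to $g_\f$.
Since $X$ is complete, every bounded subset of $E$ is relatively compact, and so $g_\f$ is complete.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{ThmMain}
Let $X$ be the interior of a compact almost complex four-manifold, with or without boundary.
Then, the total space of $\Lambda^2_-T^*X$ admits a complete exact $\G_2$-structure $\f$ with bounded curvature such that
\[
-2\,g_\f\ \le\ \Ric(g_\f)\ \le\ -10^{-4}\,g_\f .
\]
The zero section is a coassociative submanifold.
\end{theorem}

\begin{proof}
We regard $X$ as a manifold with finitely many cylindrical ends.
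After a homotopy, we may assume that $J$ is translation-invariant on the ends, and we choose a Hermitian metric $g_X$ that is translation-invariant there, too.
This metric is complete. By compactness and translation invariance, there are constants $\varrho,K>0$ with the following property.
Every point is the centre of a chart $y$ onto the ball of radius $\varrho$, carrying an adapted coframe with $\theta^j=dy^j$ at the centre,
and such that the coefficients of $\theta^j$ and of $A$ have $C^3$-norm at most $K$.

For $L\ge1/\varrho$, we replace $g_X$, $\theta^j$ and $y$ with $L^2g_X$, $L\theta^j$ and $Ly$. The connection form $A$ does not change.
On the unit ball of the new chart, the coefficients of $\theta^j-dy^j$ and of $A$ have $C^3$-norm $O(1/L)$.
Thus, $(X,J,L^2g_X)$ is $\delta$-flat for $L$ large, and Proposition \ref{PropGraft} applies.

The form $\beta$ vanishes at the points of the zero section. Hence, $\f=d\beta$ restricts to zero on it, namely the zero section is coassociative.
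\end{proof}

\begin{corollary}\label{CorTop}
Complete closed $\G_2$-structures whose Ricci curvature lies between two negative constants exist on
\begin{enumerate}[{\rm i)}]
\item a $7$-manifold with any prescribed finitely presented fundamental group;
\item simply connected $7$-manifolds with any prescribed finite second Betti number;
\item $N\times\R^4$, for every closed orientable three-manifold $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
The total space of $\Lambda^2_-T^*X$ is homotopy equivalent to $X$.
Every finitely presented group is the fundamental group of a closed symplectic four-manifold \cite{Gom}, and this gives i).
For ii), we use $\R^4$, the complex projective plane and its blow-ups.
For iii), we take $X=N\times\R$. As $N$ is parallelizable, $N\times[0,1]$ is almost complex and $\Lambda^2_-T^*X$ is trivial.
\end{proof}

\begin{remark}\
\begin{enumerate}[1)]
\item The manifolds $\Lambda^2_-T^*\mathbb{CP}^2$ and $S^3\times\R^4$ also carry the complete torsion-free $\G_2$-structures of \cite{BrSa}.
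Thus, each of them has both a Ricci-flat and a Ricci-negative complete closed $\G_2$-structure.
\item Our construction does not apply to $X=S^4$, which is not almost complex.
We do not know whether $\Lambda^2_-T^*S^4$ admits a complete closed $\G_2$-structure with negative Ricci curvature.
\end{enumerate}
\end{remark}

\end{document}
```

**Corrections to the text above.**

1. In the proof of Proposition 3.2, the left-hand side of the first display after (3.8) should read `a^{-2}\,\dv_B\left(a^2H^{-1}dH\right)`.

2. Remark 3.3, which no proof uses, overstates its claim and should read: "If $u=0$, then $m=\ell=0$, and $R_\pm<0$, $R_S<0$ give $-sz<z'<-sz/2$. Hence the Ricci curvature cannot be negative when $z$ is constant. All of our examples have $u\not\equiv0$, which is why an almost complex structure is used in Sect. 5."
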